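\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{{\rm pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\vmax}{\overline{v}}
\newcommand{\vmin}{\underline{v}}

\begin{document}

\begin{center}
{\large\bf An Interval Design with the Optimal Trade-off between\\ Treatment and Selection in Phase I Clinical Trials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

A phase I trial should treat its patients at the maximum tolerated dose (MTD) and should select that dose at the end. These goals conflict, and we determine the large-sample trade-off between them. Consider designs that treat at least a fraction $1-\gamma\ge 1/2$ of their $n$ patients at the MTD under every monotone dose-toxicity curve. Suppose that the two doses closest to the target lie on opposite sides of it, at distances that differ by $\Delta$. For normal outcomes with variance $\sigma^2$, the smallest attainable probability of incorrect selection is $\exp\{-n\gamma(1-\gamma)\Delta^2/(2\sigma^2)+o(n)\}$, whatever the number of doses. One simple design attains this rate at all such curves simultaneously. It compares a pooled toxicity score with prespecified intervals and selects a weighted median of the assigned doses. With $\gamma=1/2$ it matches the error exponent of the complete-information benchmark, which observes every patient at every dose. At the remaining curves it is within a constant factor of the optimum, and we prove that no design matches the benchmark everywhere. For binary outcomes we obtain a finite-sample bound whose exponent becomes sharp as the two closest doses approach the target.

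\section{Introduction}

Phase I trials search among ordered doses for the maximum tolerated dose (MTD), the dose whose toxicity is closest to a target. O'Quigley, Pepe and Fisher (1990) introduced the continual reassessment method, which fits a parametric curve to all the data. Ivanova, Flournoy and Chung (2007) and Oron, Azriel and Hoff (2011) studied interval designs, which compare an observed toxicity rate with two fixed boundaries. Liu and Yuan (2013) chose these boundaries to minimize the probability of an incorrect dose transition, and their design is now widely used. Such designs are usually compared by simulation, often against the benchmark of O'Quigley, Paoletti and Maccario (2002). The benchmark is a hypothetical trial in which the outcome of each patient is seen at every dose. Mozgunov, Jaki and Paoletti (2020) extended it to continuous outcomes.

The optimality established by Liu and Yuan concerns one decision at a time. A trial as a whole is judged by how many patients receive the MTD and by how often the MTD is selected. By these criteria, fixed boundaries have a known weakness: if several doses fall in the interval, the allocation may settle on one that is not the MTD (Liu and Yuan, 2013, Theorem 2). Azriel, Mandel and Rinott (2011) showed that the difficulty is general. No design that always treats at the estimated MTD is strongly consistent for all curves. They called this the treatment versus experimentation dilemma. Two questions follow. How much selection accuracy must be given up to treat a specified fraction of patients at the MTD? And can a real design reach the benchmark?

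Several partial answers are available. Azriel, Mandel and Rinott (2012) studied the best fixed allocation between two given doses. Garivier, M\'enard and Rossi (2017) found the exact asymptotic sample size for normal outcomes when the trial may continue until a prescribed confidence is reached. For a fixed sample size, Cheshire, M\'enard and Carpentier (2021) considered the related task of classifying each dose as above or below the target, and determined the error exponent up to constant factors. Aziz, Kaufmann and Riviere (2021) analyzed bandit procedures for each of the two goals. Exact answers are rare when the sample size is fixed. In the problem of choosing the best of several unordered treatments, no procedure attains the best exponent at all instances (Degenne, 2023; Goldberger, 2026).

In this article, we answer both questions at the level of error exponents. We bound the exponent of every design that treats a fraction $1-\gamma$ of its patients at the MTD, and we construct a design that attains the bound. The match is exact for normal outcomes whenever the two closest doses bracket the target. For binary outcomes it is exact in the limit of closely spaced doses. The design needs no dose-toxicity model, no prior, and no knowledge of the differences between doses.

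The design combines familiar ingredients. Its score is a constant-step recursion of Robbins and Monro (1951) type. The score is kept unrounded, as in Cheung and Elkind (2010), to avoid the discrete barrier described by Cheung (2010). Estimating the MTD from the assignment frequencies is an idea from up-and-down designs (Giovagnoli and Pintacuda, 1998), and reserving a fixed share of the sample for the current leader is the idea behind the top-two rules of Russo (2020). The bound on arbitrary designs uses the standard change of measure of Kaufmann, Capp\'e and Garivier (2016). What is new, to our knowledge, is the weighting and selection rule, and the proof that it attains this bound for any number of doses.

Section 2 presents the design, its properties and its optimality. Section 3 evaluates the bounds numerically, and Section 4 discusses their scope. All proofs are in the Appendix.

\section{Method}

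\subsection{Criteria for the whole trial}

Consider $J\ge2$ doses and a target $\phi$. Patient $i=1,\ldots,n$ receives dose $X_i$ and has outcome $Y_i$. Given the past and $X_i=j$, the outcome has mean $p_j$. We treat two models: binary outcomes, with $\phi$ and all $p_j$ in $(0,1)$, and normal outcomes with a common variance $\sigma^2$. A {\it curve} is a vector $p$ with $p_1\le\cdots\le p_J$. Its MTD $\theta$ minimizes $|p_j-\phi|$. Whenever we refer to $\theta$, we assume that the minimizer is unique.

A {\it design} specifies, for each $n$, how $X_i$ is chosen from the earlier data and how the selected dose $\hat\theta$ is chosen at the end. It may be randomized and may skip doses. It is {\it consistent} if $\pr(\hat\theta=\theta)\to1$ at every curve. Let $N_j$ be the number of patients treated at dose $j$. For $0<\gamma\le1/2$, let ${\cal C}(\gamma)$ be the class of consistent designs such that
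$$
\liminf_{n\to\infty}\E(N_\theta)/n\ge1-\gamma\quad\mbox{at every curve.}
$$
We measure selection accuracy by the lower and upper {\it error exponents}
$$
e_-(p)=\liminf_{n\to\infty}-\frac1n\log\pr(\hat\theta\ne\theta),\qquad
e_+(p)=\limsup_{n\to\infty}-\frac1n\log\pr(\hat\theta\ne\theta).
$$
The sample size needed for a small error probability is inversely proportional to the exponent.

For the adjacent doses $j$ and $j+1$, define
$$
D_j=|p_j+p_{j+1}-2\phi|,\qquad u_j=\max(|p_j-\phi|,|p_{j+1}-\phi|),\qquad
d_j=\min\Big(D_j,\frac{2u_j}{2-\gamma}\Big).
$$
The following facts are immediate:
\begin{equation}\label{gaps}
d_j=D_j\ \mbox{ if } p_j\le\phi\le p_{j+1};\qquad d_j\ge u_j\ \mbox{ otherwise};\qquad d_j\ge \frac{D_j}{2-\gamma}\ \mbox{ always}.
\end{equation}
For binary outcomes, let $\vmax(u)$ and $\vmin(u)$ be the largest and smallest values of $x(1-x)$ over $x\in[0,1]$ with $|x-\phi|\le u$. For normal outcomes, put $\vmax(u)=\vmin(u)=\sigma^2$. We write $K(x,p)$ for the Kullback--Leibler divergence of the outcome distribution with mean $x$ from that with mean $p$.

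\subsection{Pooled interval design}

\subsubsection{Dose assignment and selection}

The design has two parameters, the fraction $\gamma\in(0,1/2]$ and an interval width $h>0$. After $t$ patients it holds a score $Z_t$, a weighted count $W_j(t)$ for each dose, and a {\it leading dose} $L_t$. Initially $Z_0=0$, $W_j(0)=0$ and $L_0=1$. For $i=1,\ldots,n$, proceed as follows.
\begin{enumerate}
\item Treat patient $i$ at the dose $j$ for which $(j-1)h\le Z_{i-1}<jh$. Use dose 1 if $Z_{i-1}<0$, and dose $J$ if $Z_{i-1}\ge Jh$.
\item Give this patient the weight $\omega_i=\gamma$ if $X_i=L_{i-1}$, and $\omega_i=1-\gamma$ otherwise.
\item Set $Z_i=Z_{i-1}-\omega_i(Y_i-\phi)$, and add $\omega_i$ to the weighted count of dose $X_i$.
\item Let $L_i$ be the weighted median, that is, the smallest $j$ with $\sum_{a\le j}W_a(i)\ge\sum_{a>j}W_a(i)$.
\end{enumerate}
At the end of the trial, select $\hat\theta=L_n$. In asymptotic statements we assume that $h=h_n\to\infty$ and $h_n/n\to0$.

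When $\gamma=1/2$ all weights are equal. An interior dose $j$ is then given exactly when the toxicity rate among all $t$ previous patients lies in the interval
$$
\big(\phi-2jh/t,\ \phi-2(j-1)h/t\big],
$$
and the selected dose is the median of the assigned doses. Unlike the usual interval designs, this rule pools the outcomes across doses. We therefore call it the {\it pooled interval design}.

To see why it works, consider two doses that bracket the target. The lower one pushes the score up and the higher one pushes it down, so the score hovers near their common boundary. The two pushes must balance. Hence the dose closer to the target collects the larger weighted count and becomes the leader. A patient at the leader carries less weight, so more patients are treated there.

\subsubsection{Design properties}

Suppose that $D_j>0$. We say that $L_t$ is {\it on the wrong side of $j$} if $L_t\le j$ when $p_j+p_{j+1}<2\phi$, or if $L_t>j$ when $p_j+p_{j+1}>2\phi$. Any incorrect selection is on the wrong side of $\theta-1$ or of $\theta$.\\

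{\noindent\bf Theorem 1.} For any curve, any $j$ with $D_j>0$, any $0<d\le d_j$, any $v\ge\vmax(u_j)$ and any $t\ge1$, the pooled interval design satisfies
\begin{equation}\label{main}
\pr(L_t\mbox{ is on the wrong side of }j)\le\exp\Big\{-\frac{t\gamma(1-\gamma)d^2}{2v}+\frac{dJh}{v}+t\varepsilon\Big\}.
\end{equation}
For binary outcomes we may take $\varepsilon=d/(2vh)$. For normal outcomes $\varepsilon=O(1/h)$ as $h\to\infty$, and $\varepsilon$ does not depend on $t$.\\

The number of doses does not appear in the leading term. The theorem also controls how poor the selected dose can be. Let $\ell(j)=|p_j-\phi|-\min_a|p_a-\phi|$, and fix $\Delta>0$. If some dose below the target has $\ell(j)\ge\Delta$, the highest such dose has $j<J$, $p_j+p_{j+1}<2\phi$ and, by (\ref{gaps}), $d_j\ge\Delta$. The same argument applies above the target. For binary outcomes, taking $v=1/4$ and $h=\{n/(2J)\}^{1/2}$ therefore gives
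\begin{equation}\label{loss}
\pr\{\ell(\hat\theta)\ge\Delta\}\le2\exp\big\{-2\gamma(1-\gamma)n\Delta^2+4\Delta(2Jn)^{1/2}\big\}
\end{equation}
for every curve, every $n$ and every $\Delta$. For normal outcomes, the event in (\ref{loss}) has exponent at least $\gamma(1-\gamma)\Delta^2/(2\sigma^2)$ at every curve.

We next consider the allocation of patients.\\

{\noindent\bf Theorem 2.} At every curve, with $m=\min_{j\ne\theta}|p_j-\phi|$, the pooled interval design satisfies
$$
\liminf_{n\to\infty}\frac{\E(N_\theta)}{n}\ge\frac{(1-\gamma)m}{(1-\gamma)m+\gamma|p_\theta-\phi|}>1-\gamma .
$$
The design belongs to ${\cal C}(\gamma)$.\\

The fraction $1-\gamma$ is thus a worst case, which the bound approaches only when two doses are nearly tied. If the MTD is exactly on target, the fraction of patients treated at it tends to one.

\subsubsection{Practical implementation}

With binary outcomes, a toxicity lowers the score and its absence raises the score. The design is therefore coherent in the sense of Cheung (2005). It starts at the lowest dose, and it never skips a dose if $h\ge(1-\gamma)\max(\phi,1-\phi)$. When $\gamma=1/2$, a dose above the lowest is given only while the overall observed toxicity rate is below the target.

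The theory leaves wide latitude in $h$. One choice on the scale used in (\ref{loss}) is $h=\{\gamma(1-\gamma)\phi(1-\phi)n/(2J)\}^{1/2}$. For $n=36$, $J=6$, $\phi=0.25$ and $\gamma=1/2$, this gives $h=3/8$. After $y$ toxicities in $t$ patients, the next dose is then $1+\lfloor(t-4y)/3\rfloor$, truncated to the dose range. We make no optimality claim for this constant.

\subsection{Optimality among all designs}

\subsubsection{The optimal trade-off}

The next result applies to every design, whether algorithmic or model-based.\\

{\noindent\bf Theorem 3.} Let $k\in\{\theta-1,\theta+1\}$ be a dose adjacent to the MTD, and let $j=\min(k,\theta)$. Every design in ${\cal C}(\gamma)$ satisfies
$$
\limsup_{n\to\infty}-\frac1n\log\pr(\hat\theta=k)\le\frac{\gamma(1-\gamma)D_j^2}{2\vmin(u_j)},
$$
where the bound is infinite if $\vmin(u_j)=0$. With $\gamma=1/2$, the bound holds for every consistent design, regardless of its allocation.\\

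Call a curve {\it bracketing} if a second-closest dose $k\in\{\theta-1,\theta+1\}$ satisfies $(p_k-\phi)(p_\theta-\phi)\le0$. This includes every curve whose MTD is exactly on target, and every equally spaced curve with $p_1\le\phi\le p_J$. Theorems 1--3 combine to give our main result.\\

{\noindent\bf Theorem 4.} For a bracketing curve, let $u=|p_k-\phi|$ and $\Delta=u-|p_\theta-\phi|$.
\begin{enumerate}
\item[(a)] For normal outcomes, at every bracketing curve the pooled interval design has
$$
e_-(p)=e_+(p)=\frac{\gamma(1-\gamma)\Delta^2}{2\sigma^2},
$$
and no design in ${\cal C}(\gamma)$ has a larger value of $e_+(p)$. For $\gamma=1/2$, no consistent design has a larger value.
\item[(b)] For binary outcomes, at every bracketing curve the pooled interval design has $e_-(p)\ge\gamma(1-\gamma)\Delta^2/\{2\vmax(u)\}$, and every design in ${\cal C}(\gamma)$ has $e_+(p)\le\gamma(1-\gamma)\Delta^2/\{2\vmin(u)\}$. The ratio of these bounds is $1-O(u)$ as $u\to0$.
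\item[(c)] For normal outcomes, at every curve the value of $e_-(p)$ for the pooled interval design is at least $(2-\gamma)^{-2}$ times the value of $e_+(p)$ for any design in ${\cal C}(\gamma)$.
\end{enumerate}

Part (a) quantifies the treatment versus experimentation dilemma. Treating half of the patients at the MTD costs nothing in the exponent. Guaranteeing a fraction $1-\gamma$ multiplies the best exponent by exactly $4\gamma(1-\gamma)$.

For binary outcomes and $\gamma=1/2$, the variance bounds in part (b) can be replaced by exact divergences. Let $k$ be adjacent to $\theta$, with $(p_k-\phi)(p_\theta-\phi)\le0$, and define
$$
I_k=\inf_q\frac{K(q,p_k)+K(2\phi-q,p_\theta)}{2},\qquad
I_k^*=\inf_q\max\{K(q,p_k),K(2\phi-q,p_\theta)\}.
$$
Here $q$ ranges over the values strictly between $p_k$ and $2\phi-p_\theta$ for which $0<2\phi-q<1$. By Cram\'er's theorem, $I_k$ is the exponent of an oracle that is told the two doses and assigns $n/2$ patients to each.\\

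{\noindent\bf Theorem 5.} For binary outcomes and $\gamma=1/2$, the probability that the pooled interval design selects $k$ or a dose beyond $k$ is at most $\exp\{-nI_k+o(n)\}$. Every consistent design selects $k$ with probability at least $\exp\{-nI_k^*-o(n)\}$.

\subsubsection{Comparison with the benchmark}

For normal outcomes, the benchmark observes $p_j+\sigma\eta_i$ for patient $i$ at every dose $j$, where the $\eta_i$ are independent standard normal variables. It selects the dose whose sample mean is closest to $\phi$. Its error probability is $\sum_j\Phi\{-n^{1/2}D_j/(2\sigma)\}$, where $j$ runs over those of $\theta-1$ and $\theta$ that lie in $\{1,\ldots,J-1\}$. Its exponent is therefore
$$
B(p)=\min_jD_j^2/(8\sigma^2),
$$
with the minimum taken over the same indices. At a bracketing curve, $B(p)=\Delta^2/(8\sigma^2)$. By Theorem 4(a), the pooled interval design with $\gamma=1/2$ attains the benchmark exponent at all these curves, although it sees only one outcome per patient.

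Some restriction on the curve cannot be avoided.\\

{\noindent\bf Theorem 6.} Let $J\ge3$ and let the outcomes be normal. If a design has $e_-(p)>0$ at some curve with $1<\theta<J$, then it has $e_-(r)<B(r)$ at some strictly increasing curve $r$ that lies entirely on one side of the target. Consequently, no design attains the benchmark exponent at every curve.

\section{Numerical studies}

The values in this section are computed from the formulas above and are not simulation results.

By Theorem 4(a), guaranteeing that 70\%, 80\% or 90\% of patients receive the MTD multiplies the sample size needed for a small error probability by 1.19, 1.56 or 2.78, respectively. A moderate guarantee is inexpensive, but the cost rises quickly.

The optimal exponent can exceed that of every fixed allocation, even one chosen with knowledge of the curve. Take normal outcomes and $p=(\phi-\Delta,\phi,\phi+\Delta)$. The best fixed allocation has the exponent given by the reciprocal of the characteristic time of Garivier et al.\ (2017); see Degenne (2023, Theorem 1). Here it equals
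$$
\max_{0<w<1/2}\frac{\Delta^2}{2\sigma^2\{1/w+1/(1-2w)\}}=\frac{\Delta^2}{2(1+\sqrt2)^2\sigma^2}.
$$
The exponent $\Delta^2/(8\sigma^2)$ of the pooled interval design is 46\% larger.

Table 1 evaluates Theorem 5 for $\phi=0.25$. The first three pairs of doses occur in the fixed scenarios of Liu and Yuan (2013). The last column is the exponent of the binary benchmark, obtained by applying Cram\'er's theorem to the sum of one patient's outcomes at the two doses. In each row the design attains more than 97\% of the upper bound for consistent designs. Most of the remaining gap to the benchmark cannot be closed by any consistent design.

\begin{table}[h]
\centering
\caption{Exponents, multiplied by 1000, for binary outcomes with $\phi=0.25$ and $\gamma=1/2$.}
\begin{tabular}{ccccc}\hline\hline
$p_\theta$ & $p_k$ & Pooled design, $I_k$ & Upper bound, $I_k^*$ & Benchmark\\ \hline
0.25 & 0.32 & 3.10 & 3.11 & 3.38\\
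0.25 & 0.35 & 6.24 & 6.26 & 7.01\\
0.25 & 0.10 & 18.49 & 18.89 & 23.64\\
0.32 & 0.15 & 0.64 & 0.65 & 0.81\\ \hline\hline
\end{tabular}
\end{table}

\section{Conclusion}

We have determined how accurately the MTD can be selected when a specified fraction of patients must be treated at it. At bracketing curves with normal outcomes, the optimal exponent is $\gamma(1-\gamma)\Delta^2/(2\sigma^2)$. It depends on neither the number of doses nor the rest of the curve. A design based on one running score attains it, so a dose-toxicity model cannot improve the exponent at any such curve without losing consistency or the allocation guarantee elsewhere.

The results have limits. Optimality refers to exponents, and the bound (\ref{loss}) is not informative for a trial of 36 patients. Behavior at such sample sizes requires a simulation study, which we have not carried out. The analysis also does not cover rules that permanently eliminate a dose after a few patients. Finally, the exact optimum remains open for binary outcomes at widely spaced doses, and for curves whose two closest doses lie on the same side of the target.

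\begin{center}
{\large APPENDIX}
\end{center}

Throughout, $\xi_i=Y_i-\phi$ and $\mu_a=p_a-\phi$. We write $\Lambda_a(s)=\log\E_a(e^{s\xi})$, where $\E_a$ is the expectation for one patient at dose $a$. Each $\Lambda_a$ is convex with $\Lambda_a(0)=0$. For $s\ge0$, $\Lambda_a(s)$ is nondecreasing in $a$. The dose $X_i$ and the weight $\omega_i$ are determined by the first $i-1$ patients.

\begin{center}
{\em A. An exponential inequality for the score}
\end{center}

Fix $1\le j<J$ and define
$$
f(z)=\min\{1,\max(0,j+1-z/h)\},\qquad F(z)=\int_z^\infty f(x)\,{\rm d}x .
$$
Then $F\ge0$ and $F(0)=(j+1/2)h\le Jh$. Put $f_i=f(Z_{i-1})\in[0,1]$. By the assignment rule,
\begin{equation}\label{fi}
f_i=1\ \mbox{ if }X_i\le j,\qquad f_i=0\ \mbox{ if }X_i>j+1 .
\end{equation}
We have $F'=-f$, the function $f$ has Lipschitz constant $1/h$, and $\omega_i\le1$. Hence
\begin{equation}\label{taylor}
F(Z_i)\le F(Z_{i-1})+\omega_if_i\xi_i+\xi_i^2/(2h).
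\end{equation}

For errors in the other direction we use
$$
g(z)=\min\{1,\max(0,z/h-j+1)\},\qquad G(z)=\int_{-\infty}^zg(x)\,{\rm d}x,\qquad g_i=g(Z_{i-1}).
$$
Here $G\ge0$ and $G(0)=0$. Also $g_i=1$ if $X_i>j$, and $g_i=0$ if $X_i<j$. Inequality (\ref{taylor}) holds with $(F,f_i,\xi_i)$ replaced by $(G,g_i,-\xi_i)$. Each argument below for $F$ thus carries over to $G$ when the dose order and the sign of $\xi$ are reversed.\\

{\noindent\bf Lemma 1.} For $\tau>0$, let
$$
\varepsilon=\max_a\sup_{|s|\le\tau}\Big[\log\E_a\exp\{s\xi+\tau\xi^2/(2h)\}-\Lambda_a(s)\Big].
$$
Then, for every $t$,
$$
\E\exp\Big\{-\sum_{i=1}^t\Lambda_{X_i}(\tau\omega_if_i)\Big\}\le\exp(\tau Jh+t\varepsilon),
$$
and the same holds with $f_i$ replaced by $-g_i$. For binary outcomes $\varepsilon\le\tau/(2h)$, and for normal outcomes $\varepsilon=O(1/h)$.\\

{\noindent\it Proof.} There is nothing to prove in the inequality if $\varepsilon=\infty$. Otherwise, by (\ref{taylor}), the conditional expectation of $e^{\tau F(Z_i)}$ given the first $i-1$ patients is at most $\exp\{\tau F(Z_{i-1})+\Lambda_{X_i}(\tau\omega_if_i)+\varepsilon\}$. Therefore
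$$
\exp\Big\{\tau F(Z_t)-\sum_{i=1}^t\Lambda_{X_i}(\tau\omega_if_i)-t\varepsilon\Big\}
$$
is a supermartingale. The inequality follows from $F(Z_t)\ge0$ and $F(0)\le Jh$.

For binary outcomes, $\xi^2\le1$ gives $\varepsilon\le\tau/(2h)$. For normal outcomes, put $c=\tau/(2h)$. When $2c\sigma^2<1$, the expression in brackets equals
$$
-\frac12\log(1-2c\sigma^2)+\frac{c(\mu_a+s\sigma^2)^2}{1-2c\sigma^2},
$$
which is $O(1/h)$ uniformly in $|s|\le\tau$. \hfill$\Box$

\begin{center}
{\em B. Proof of Theorem 1}
\end{center}

Suppose that $p_j+p_{j+1}<2\phi$; the other case uses $G$. Write $u=u_j$, so that $\mu_j=-u$ and $\mu_{j+1}=u-D_j\le u-d$. Set
$$
\tau=\frac dv,\qquad \kappa=\frac{\gamma(1-\gamma)d^2}{2v},\qquad \rho=u-\frac d2 .
$$
The condition $d\le2u/(2-\gamma)$ is equivalent to $\rho\ge(1-\gamma)d/2$.

We first show that, for $0\le s\le\tau$,
\begin{equation}\label{cgf}
\Lambda_j(s)\le-us+vs^2/2,\qquad\Lambda_{j+1}(s)\le(u-d)s+vs^2/2 .
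\end{equation}
This is clear for normal outcomes. For binary outcomes and $a\in\{j,j+1\}$, the tilted mean $x(s)=\phi+\Lambda_a'(s)$ satisfies $x'=x(1-x)$ and starts in $[\phi-u,\phi+u-d]$. It increases at a rate of at most $v$ while it remains in $[\phi-u,\phi+u]$. Hence it remains there for $s\le d/v$. Thus $\Lambda_a''\le v$ on $[0,\tau]$, which gives (\ref{cgf}).

The weights were chosen so that both $\omega=\gamma$ and $\omega=1-\gamma$ satisfy $\omega^2+\gamma(1-\gamma)=\omega$. For either weight, therefore,
\begin{equation}\label{identity}
v(\tau\omega)^2/2+\kappa=\tau\omega d/2 .
\end{equation}

If $X_i\le j$, then $f_i=1$, and (\ref{cgf}) and (\ref{identity}) give
$$
\Lambda_{X_i}(\tau\omega_if_i)+\kappa\le\Lambda_j(\tau\omega_i)+\kappa\le-\tau\rho\,\omega_i .
$$
If $X_i>j$, then (\ref{fi}) and convexity give $\Lambda_{X_i}(\tau\omega_if_i)\le\max\{0,\Lambda_{j+1}(\tau\omega_i)\}$. By (\ref{cgf}) and (\ref{identity}), $\Lambda_{j+1}(\tau\omega_i)+\kappa\le\tau\rho\,\omega_i$. Since $\omega_i\ge\gamma$, we also have $\kappa=\tau\gamma(1-\gamma)d/2\le\tau\rho\,\omega_i$. So in this case
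$$
\Lambda_{X_i}(\tau\omega_if_i)+\kappa\le\tau\rho\,\omega_i .
$$
Summing over the patients yields
$$
\sum_{i=1}^t\Lambda_{X_i}(\tau\omega_if_i)+t\kappa\le\tau\rho\Big\{\sum_{a>j}W_a(t)-\sum_{a\le j}W_a(t)\Big\}.
$$
On the event $L_t\le j$, the right-hand side is nonpositive, so the random variable in Lemma 1 is at least $e^{t\kappa}$. Markov's inequality gives (\ref{main}). \hfill$\Box$

\begin{center}
{\em C. Proof of Theorem 2}
\end{center}

Because the MTD is unique, $\mu_a<-|\mu_\theta|$ for $a<\theta$ and $\mu_a>|\mu_\theta|$ for $a>\theta$. Theorem 1 therefore applies to $j=\theta-1$ and $j=\theta$, whenever these lie in $\{1,\ldots,J-1\}$. It gives a constant $\kappa>0$ such that $\pr(L_t\ne\theta)\le2\exp\{-t\kappa+o(n)\}$, uniformly in $t\le n$. This proves consistency. It also shows that the number $T$ of indices $i\le n$ with $L_{i-1}\ne\theta$ has $\E(T)=o(n)$.

Write $W_a=W_a(n)$. Sum (\ref{taylor}) with $j=\theta-1$ over $i\le n$ and take expectations. Using (\ref{fi}), $F(Z_n)\ge0$ and $Jh+n/h=o(n)$, we obtain
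$$
\sum_{a<\theta}|\mu_a|\,\E(W_a)\le\max(\mu_\theta,0)\,\E(W_\theta)+o(n).
$$
The same argument with $G$ and $j=\theta$ gives
$$
\sum_{a>\theta}|\mu_a|\,\E(W_a)\le\max(-\mu_\theta,0)\,\E(W_\theta)+o(n).
$$
Each inequality is trivial if its sum is empty. Adding them gives
$$
m\sum_{a\ne\theta}\E(W_a)\le|\mu_\theta|\,\E(W_\theta)+o(n).
$$
By the definition of the weights, $W_\theta\le\gamma N_\theta+T$ and $\sum_{a\ne\theta}W_a\ge(1-\gamma)(n-N_\theta)-T$. Hence
$$
(1-\gamma)m\{n-\E(N_\theta)\}\le\gamma|\mu_\theta|\,\E(N_\theta)+o(n).
$$
Rearranging and using $|\mu_\theta|<m$ completes the proof. \hfill$\Box$

\begin{center}
{\em D. Proof of Theorem 3}
\end{center}

We use Lemma 1 of Kaufmann et al.\ (2016), together with the bound $x\log(x/y)+(1-x)\log\{(1-x)/(1-y)\}\ge x\log(1/y)-\log2$. For any design, any two curves $r$ and $p$, and any event $A$ determined by the trial, these give
\begin{equation}\label{change}
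\sum_a\E_r(N_a)K(r_a,p_a)\ge\pr_r(A)\log\frac1{\pr_p(A)}-\log2 ,
\end{equation}
where the subscripts $r$ and $p$ indicate the true curve.\\

{\noindent\bf Lemma 2.} Let $k=\theta-1$, let $p_k<q<\phi$, and suppose that $q'=2\phi-q\ge p_\theta$. For binary outcomes, suppose also that $q'<1$. Let $K(q,p_k)\le c\le c'$ and $K(q',p_\theta)\le c'$. Then $\limsup -n^{-1}\log\pr_p(\hat\theta=k)$ is at most $c'$ for every consistent design, and at most $(1-\gamma)c+\gamma c'$ for every design in ${\cal C}(\gamma)$. The mirror statement holds for $k=\theta+1$.\\

{\noindent\it Proof.} For small $\delta>0$, define $r_a=p_a$ for $a<k$, $r_k=q$, and $r_a=\max(p_a,q'+\delta)$ for $a>k$. Then $r$ is a curve whose unique MTD is $k$.

For $a<k$ we have $K(r_a,p_a)=0$. For $a>k$ we have $K(r_a,p_a)\le K(q'+\delta,p_\theta)$, because $p_a\ge p_\theta$ and $K(x,y)$ is decreasing in $y\le x$. Let $c'_\delta=\max\{c',K(q'+\delta,p_\theta)\}$, which tends to $c'$ as $\delta\to0$. The left-hand side of (\ref{change}) is at most
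$$
c\,\E_r(N_k)+c'_\delta\{n-\E_r(N_k)\}.
$$
This is at most $nc'_\delta$ for any design, and at most $n\{(1-\gamma)c+\gamma c'_\delta\}+o(n)$ for a design in ${\cal C}(\gamma)$. Take $A=\{\hat\theta=k\}$. Consistency gives $\pr_r(A)\to1$. Now let $n\to\infty$ and then $\delta\to0$. \hfill$\Box$\\

To prove Theorem 3, suppose that $k=\theta-1$ and that $\vmin=\vmin(u_k)>0$. Write $D=D_k=2\phi-p_k-p_\theta$, and take
$$
q=p_k+\gamma D,\qquad q'=2\phi-q=p_\theta+(1-\gamma)D .
$$
Since $p_\theta>p_k$, we have $D<2(\phi-p_k)$, so $q<\phi$. The four means $p_k$, $p_\theta$, $q$ and $q'$ lie in $[\phi-u_k,\phi+u_k]$. For binary outcomes this interval is contained in $(0,1)$, because $\vmin>0$.

On this interval $\partial^2K(x,y)/\partial x^2\le1/\vmin$, so $K(x,y)\le(x-y)^2/(2\vmin)$. Lemma 2 therefore applies with
$$
c=\frac{\gamma^2D^2}{2\vmin},\qquad c'=\frac{(1-\gamma)^2D^2}{2\vmin},\qquad (1-\gamma)c+\gamma c'=\frac{\gamma(1-\gamma)D^2}{2\vmin}.
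$$
For $\gamma=1/2$ we have $c=c'$, so consistency alone suffices. The case $k=\theta+1$ is symmetric. \hfill$\Box$

\begin{center}
{\em E. Proofs of Theorems 4 and 5}
\end{center}

Consider a bracketing curve. By (\ref{gaps}), the pair formed by $k$ and $\theta$ has $d_j=D_j=\Delta$ and $u_j=u$. Theorem 3 gives the upper bounds in parts (a) and (b) of Theorem 4. By Theorem 2 they apply to the pooled interval design as well.

For the lower bounds, Theorem 1 shows that an error on the side of $k$ has exponent at least $\gamma(1-\gamma)\Delta^2/\{2\vmax(u)\}$. Suppose that $\theta$ has another neighbor, at distance $u'\ge u$ from the target. Either $p_\theta=\phi$, or this neighbor is on the same side of the target as $\theta$. In both cases (\ref{gaps}) gives $d_j\ge u'$ for the corresponding pair. The function $\vmax$ is positive and concave on $[0,\infty)$, so $x^2/\vmax(x)$ is nondecreasing. Hence
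$$
u'^2/\vmax(u')\ge u^2/\vmax(u)\ge\Delta^2/\vmax(u),
$$
and an error on that side has at least the same exponent. For binary outcomes, both $\vmax(u)$ and $\vmin(u)$ are within $u$ of $\phi(1-\phi)$. This proves (a) and (b). Part (c) follows from Theorems 1 and 3 and the last inequality in (\ref{gaps}).

For Theorem 5, let $k=j=\theta-1$, so that $\mu_j+\mu_\theta<0\le\mu_\theta$. The derivative of $\Lambda_j+\Lambda_\theta$ is negative at zero and tends to $2(1-\phi)>0$. The function therefore has a minimizer $s>0$. The tilted means $q=\phi+\Lambda_j'(s)$ and $q'=\phi+\Lambda_\theta'(s)$ satisfy $q+q'=2\phi$, $q>p_j$ and $p_\theta<q'<1$. Thus $q$ is in the range that defines $I_k$. Since $K(q,p_j)=s(q-\phi)-\Lambda_j(s)$, and likewise for $q'$,
$$
-\Lambda_j(s)-\Lambda_\theta(s)=K(q,p_j)+K(q',p_\theta)\ge2I_k .
$$

Apply Lemma 1 with $\tau=2s$, noting that every weight is $1/2$. Because $\mu_\theta\ge0$, we have $\Lambda_\theta(s)\ge\max\{0,\Lambda_j(s)\}$. The term $\Lambda_{X_i}(sf_i)$ is at most $\Lambda_j(s)$ if $X_i\le j$, and at most $\Lambda_\theta(s)$ otherwise. If $\hat\theta\le j$, at least half of the patients have $X_i\le j$, and so
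$$
\sum_{i=1}^n\Lambda_{X_i}(sf_i)\le\frac n2\{\Lambda_j(s)+\Lambda_\theta(s)\}\le-nI_k .
$$
Markov's inequality gives $\pr(\hat\theta\le k)\le\exp(-nI_k+2sJh+ns/h)$, which is the first assertion. The second follows from Lemma 2, by taking $c=c'=\max\{K(q,p_k),K(2\phi-q,p_\theta)\}$ for each $q$ in the stated range. The case $k=\theta+1$ is symmetric. \hfill$\Box$

\begin{center}
{\em F. Proof of Theorem 6}
\end{center}

We may assume that $\phi=0$ and $\sigma=1$. By hypothesis there is $b>0$ such that $\pr_p(\hat\theta\ne\theta)\le e^{-bn}$ for all large $n$. Let $c>0$ be the smallest of the probabilities of the events $\{Y\ge1\}$ and $\{Y\le-1\}$ over the $J$ doses of $p$. Choose $\eta\in(0,1)$ with $\eta\log(1/c)<b$. Put $n'=\lceil\eta n\rceil$ and $S=\sum_{i\le n}Y_i$.

Condition on the first $n-n'$ patients. Whatever doses the design then chooses, with probability at least $c^{n'}$ all the remaining outcomes have absolute value at least one and the same sign as the sum so far, with zero counted as positive. Hence $\pr_p(|S|\ge\eta n)\ge c^{n'}$.

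The quantities $\E_a(e^{|Y|})$ are finite, so Markov's inequality gives a constant $M$ with $\pr_p(\sum_i|Y_i|>Mn)\le e^{-bn}$. For large $n$, it follows that
$$
\pr_p\Big(|S|\ge\eta n,\ \sum_i|Y_i|\le Mn,\ \hat\theta=\theta\Big)\ge c^{n'}-2e^{-bn}\ge c^{n'}/2 .
$$
For infinitely many $n$, one fixed sign of $S$ accounts for at least half of this probability. Suppose that it is the positive sign, and call the corresponding event $A_n$.

For $z\ge1$, define $r_a=z+a/(Jz)$. This curve has MTD 1, and $B(r)=(r_1+r_2)^2/8>z^2/2$. On $A_n$, the log likelihood ratio of $r$ to $p$ satisfies
\begin{align*}
\sum_i\Big\{(r_{X_i}-p_{X_i})Y_i-\frac{r_{X_i}^2-p_{X_i}^2}{2}\Big\}
&\ge zS-\big(1+\max_a|p_a|\big)Mn-\frac n2\Big(z+\frac1z\Big)^2\\
&\ge-n\Big(\frac{z^2}{2}-\eta z+C\Big),
\end{align*}
where $C=(1+\max_a|p_a|)M+3/2$ does not depend on $z$. On $A_n$ the design selects $\theta\ne1$, which is an error under $r$. Along the chosen subsequence,
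$$
\pr_r(\hat\theta\ne1)\ge\frac{c^{n'}}{4}\exp\Big\{-n\Big(\frac{z^2}{2}-\eta z+C\Big)\Big\}.
$$
Therefore $e_-(r)\le z^2/2-\eta z+C+b$, which is less than $B(r)$ when $z$ is large. If the negative sign occurs instead, use $r_a=-z-(J+1-a)/(Jz)$, whose MTD is $J\ne\theta$. \hfill$\Box$

\begin{center}
{\large REFERENCES}
\end{center}

\begin{description}
\item Aziz, M., Kaufmann, E. and Riviere, M.-K. (2021) On multi-armed bandit designs for dose-finding clinical trials. {\em Journal of Machine Learning Research}, 22, 1--38.

\item Azriel, D., Mandel, M. and Rinott, Y. (2011) The treatment versus experimentation dilemma in dose finding studies. {\em Journal of Statistical Planning and Inference}, 141, 2759--2768.

\item Azriel, D., Mandel, M. and Rinott, Y. (2012) Optimal allocation to maximize the power of two-sample tests for binary response. {\em Biometrika}, 99, 101--113. Preprint version: arXiv:1102.4915.

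\item Cheshire, J., M\'enard, P. and Carpentier, A. (2021) Problem dependent view on structured thresholding bandit problems. {\em International Conference on Machine Learning}. arXiv:2106.10166.

\item Cheung, Y. K. (2005) Coherence principles in dose-finding studies. {\em Biometrika}, 92, 863--873.

\item Cheung, Y. K. (2010) Stochastic approximation and modern model-based designs for dose-finding clinical trials. {\em Statistical Science}, 25, 191--201.

\item Cheung, Y. K. and Elkind, M. S. V. (2010) Stochastic approximation with virtual observations for dose-finding on discrete levels. {\em Biometrika}, 97, 109--121.

\item Degenne, R. (2023) On the existence of a complexity in fixed budget bandit identification. {\em Conference on Learning Theory}. arXiv:2303.09468.

\item Garivier, A., M\'enard, P. and Rossi, L. (2017) Thresholding bandit for dose-ranging: the impact of monotonicity. arXiv:1711.04454.

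\item Giovagnoli, A. and Pintacuda, N. (1998) Properties of frequency distributions induced by general `up-and-down' methods for estimating quantiles. {\em Journal of Statistical Planning and Inference}, 74, 51--63.

\item Goldberger, M. (2026) Fundamental limitations of fixed-budget best-arm identification. arXiv:2607.11635.

\item Ivanova, A., Flournoy, N. and Chung, Y. (2007) Cumulative cohort design for dose-finding. {\em Journal of Statistical Planning and Inference}, 137, 2316--2327.

\item Kaufmann, E., Capp\'e, O. and Garivier, A. (2016) On the complexity of best-arm identification in multi-armed bandit models. {\em Journal of Machine Learning Research}, 17, 1--42.

\item Liu, S. and Yuan, Y. (2013) Bayesian decision-optimal interval designs for phase I clinical trials. arXiv:1309.5019.

\item Mozgunov, P., Jaki, T. and Paoletti, X. (2020) A benchmark for dose finding studies with continuous outcomes. {\em Biostatistics}, 21, 189--201.

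\item O'Quigley, J., Paoletti, X. and Maccario, J. (2002) Non-parametric optimal design in dose finding studies. {\em Biostatistics}, 3, 51--56.

\item O'Quigley, J., Pepe, M. and Fisher, L. (1990) Continual reassessment method: a practical design for phase 1 clinical trials in cancer. {\em Biometrics}, 46, 33--48.

\item Oron, A., Azriel, D. and Hoff, P. (2011) Dose-finding designs: the role of convergence properties. {\em The International Journal of Biostatistics}, 7, Article 39.

\item Robbins, H. and Monro, S. (1951) A stochastic approximation method. {\em Annals of Mathematical Statistics}, 22, 400--407.

\item Russo, D. (2020) Simple Bayesian algorithms for best-arm identification. {\em Operations Research}, 68, 1625--1647.
\end{description}

\end{document}
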